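\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crit}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ws}{\mathcal{W}_{\mathrm{s}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lsub}{\mathcal{L}^{\mathrm{sub}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Sharp Scenery Reconstruction under Adversarial Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

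\begin{abstract}
A simple random walk takes $N$ steps on a colored copy of $\Z$, and its steps and the colors it sees are written in a record. An adversary then changes, inserts or deletes $E$ entries. How many colorings of the visited interval remain possible? Lakrec showed that when $\delta N$ entries are changed, for small $\delta$, a short list of guesses recovers $N^{\theta}$ sites for any $\theta<1/2$. We recover all of the visited sites, and we determine how long the list has to be.

More precisely, let $\ln^3N\le E\le N$ and discard a set of walks of small probability. For a fixed alphabet and an arbitrary scenery, the optimal list size is $\exp\Theta\big(\sqrt{E\ln(2N/E)}\big)$. For a typical i.i.d.\ scenery the logarithm disappears, and the optimal size is $\exp\Theta(\sqrt E)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Color the integers with colors from a finite alphabet $C$, where $|C|\ge2$, and let a simple random walk run on them for $N$ steps. At each time, write down the next step and the color under the walker. This record displays the coloring, or scenery, of the whole visited interval, which has about $\sqrt N$ sites.

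Suppose now that an adversary who knows the walk and the scenery may tamper with $E$ entries of the record. A wrong step displaces everything that is read after it, and some sites can be hidden completely, so there is no hope of a unique answer. We ask instead for a short list that contains the true visited scenery.

\begin{defn}
A \textbf{walk} is a sequence $\omega\in\{\pm1\}^N$, and walks carry the uniform probability measure. We write $X_t=\sum_{i<t}\omega(i)$ and $R=R(\omega)=\{X_0,\dots,X_{N-1}\}$. The \textbf{record} of $\omega$ on a scenery $\sigma\in C^{\Z}$ is
\[
x(\omega,\sigma)=\big((\omega(t),\sigma(X_t))\big)_{t=0}^{N-1}.
\]
\end{defn}

\begin{defn}
Let $\G\subset\{\pm1\}^N\times C^{\Z}$, and let $x'$ be a word over $\{\pm1\}\times C$. The \textbf{list} $\LL_E(x',\G)$ is the set of restrictions $\sigma|_{R(\omega)}$, over all $(\omega,\sigma)\in\G$ such that $x'$ can be obtained from $x(\omega,\sigma)$ by at most $E$ substitutions, insertions and deletions. Allowing only substitutions defines a subset $\Lsub_E(x',\G)$. For a set of walks $\W$ we write $\LL_E(x',\W)$ and $\Lsub_E(x',\W)$ for the lists of $\W\times C^{\Z}$.
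\end{defn}

A method that recovers the visited scenery for all pairs in $\G$ must suggest every member of $\LL_E(x',\G)$, and it needs no other suggestions. Our main result finds the size of this list.

\begin{thm}[Main Theorem]\label{thm:main}
Let $0<p<1$. There are $K$ and $N_0$, depending only on $p$, with the following property. Let $N>N_0$, let $E$ be an integer with $\ln^3N\le E\le N$, and put
\[
\Psi=\sqrt{E\ln(2N/E)}+\sqrt E\,\ln|C|.
\]
\begin{enumerate}
\item There is a set of walks $\Ws$ with $\Pr(\Ws)>1-p$ such that $|\LL_E(x',\Ws)|\le e^{K\Psi}$ for every word $x'$.
\item For every set of walks $\W$ with $\Pr(\W)\ge p$ there is a word $x'$ such that $|\Lsub_E(x',\W)|\ge e^{\Psi/K}$.
\end{enumerate}
\end{thm}

In informal terms, for a typical walk and any scenery, about $\Psi$ bits of advice repair all of the damage done to the visited scenery, and fewer bits do not suffice. For a fixed alphabet and $E=\delta N$, this is of the order of $\sqrt{\delta\ln(2/\delta)}$ bits for each visited site. The logarithm is caused by special sceneries, and it is absent when the scenery is random too.

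\begin{thm}\label{thm:iid}
Let $0<p<1$. Let $\sigma$ be independent of the walk and i.i.d.\ with a law $\mathbf q$ on $C$ that is not a point mass. There are $K$ and $N_0$, depending only on $p$, $C$ and $\mathbf q$, such that for $N>N_0$ and integers $\ln^3N\le E\le N$:
\begin{enumerate}
\item There is a set of pairs $\G$ with $\Pr(\G)>1-p$ such that $|\LL_E(x',\G)|\le e^{K\sqrt E}$ for every word $x'$.
\item For every measurable $\G$ with $\Pr(\G)\ge p$ there is a word $x'$ such that $|\Lsub_E(x',\G)|\ge e^{\sqrt E/K}$.
\end{enumerate}
\end{thm}

The problem was posed by Lakrec \cite{Lak}, whose theorem delivers its suggestions through a family of tests that is fixed before the record is seen. We improve the theorem in that form as well.

\begin{defn}[\cite{Lak}]
Fix a positive integer $L$. A \textbf{test} is a finite sequence $\lambda=((t_i,\Delta_i))_i$ of pairs of integers with $0\le t_i<N$ and $|\Delta_i|<N$. Let $x'$ be a word of length $N$, with steps $\omega'$ and positions $X'_t$. Let $t_i^+$ be the first time $t>t_i$ with $|X'_t-X'_{t_i}|=L$, or $N-1$ if there is none. The word $x'$ \textbf{passes $\lambda$ relative to $\sigma$} if the color in $x'(t)$ equals $\sigma(X'_t+\Delta_i)$ for all $i$ and all $t\in[t_i,t_i^+]$. The number of different sites $X'_t+\Delta_i$ that occur here is denoted by $|\lambda(\omega')|$.
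\end{defn}

\begin{thm}\label{thm:tests}
Let $0<p,\epsilon<1$. There are $L$, $N_0$ and $c,\delta>0$ such that for $N>N_0$ there are a set of walks $\W$ with $\Pr(\W)>1-p$ and a set of tests $\Lambda$ with the following property. If $\omega\in\W$, $\sigma\in C^{\Z}$, and $x'$ differs from $x(\omega,\sigma)$ in fewer than $\delta N$ entries, then some $\lambda\in\Lambda$ satisfies:
\begin{enumerate}
\item $x'$ passes $\lambda$ relative to $\sigma$,
\item $|\lambda(\omega')|\ge(1-\epsilon)|R(\omega)|\ge c\sqrt N$,
\item $\ln|\Lambda|<\epsilon|\lambda(\omega')|$.
\end{enumerate}
\end{thm}

The main theorem of \cite{Lak} is this statement with (2) replaced by $|\lambda(\omega')|\ge N^\theta$, for a given $\theta<\frac12$. That is a vanishing proportion of the visited sites.

We do not determine the best constants in Theorems \ref{thm:main} and \ref{thm:iid}, or the order of the list size for $E<\ln^3N$. We also make no claim about the running time of the reconstruction.

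\subsection{Background}

In the classical scenery reconstruction problem, which goes back to Keane and den Hollander \cite{KH} and to Benjamini and Kesten \cite{BK}, only the colors are observed. Matzinger \cite{Mat} showed that they determine an i.i.d.\ two-color scenery up to shift and reflection. Matzinger and Rolles \cite{MR} allowed independent random errors of small probability. The survey \cite{HS} has further references. These results depend on the randomness of the errors, and do not apply when an adversary places them.

Adversarial errors come from ergodic theory. To prove that the $T,T^{-1}$ system is not loosely Bernoulli, Kalikow \cite{Kal} showed that two records that are close, even after deletions, force a relation between their sceneries. His argument passes through a rapidly growing sequence of scales, and keeps at each scale two intervals with few errors. Austin \cite{Aus} proved that the entropy of the scenery is an isomorphism invariant of such systems, extending a relative result of Aaronson \cite{Aar}. One of his steps shows that close records force the sceneries to agree approximately along Cantor-like sets. Lakrec \cite{Lak} formulated the reconstruction problem explicitly, for substitutions, and reached $N^\theta$ sites by keeping many intervals at each scale. To our knowledge this is the best previous result, and no lower bound on the list size was given there.

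From \cite{Kal} and \cite{Aus} we take the comparison of two genuine records across many scales. From \cite{Lak} we take the division of time by crossings of intervals in space. Some other ingredients are familiar from elsewhere. Lemma \ref{lem:count} is a relative of Newman's observation \cite{New} that on average two sites are visited exactly once. Lemma \ref{lem:link} uses the usual matching through nested partitions; compare \cite{HPPS}. Splitting an interval in two when it fails to match is a standard device in file synchronization \cite{SBB}. The flip of a single step in Lemma \ref{lem:flip} is the operation behind the bracketing construction of symmetric chains \cite{GK}.

\subsection{Overview of the Proof}

Fix one scenery $\tilde\sigma$ that is consistent with the corrupted record, and let $(\omega,\sigma)$ be another candidate. If $\omega$ crosses an interval $J$ without meeting an error, then $\sigma|_J$ is a shifted piece of $\tilde\sigma$. We therefore describe $\sigma$ by choosing a crossing of each dyadic interval. If the crossing has no errors we name its shift, and otherwise we pass to the two halves of the interval.

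The choice of crossings has to meet two demands. Each crossing should be uniformly distributed, so that the adversary cannot aim at it. The crossings of an interval and of its half should be close in time, so that their shifts differ by little. Lemma \ref{lem:link} achieves both, and this avoids a loss at each scale. Informally, if $\ell(z)$ is the local time at $z$, the description has length about $\big(E\sum_z1/\ell(z)\big)^{1/2}$, where the sum is over the sites with $\ell(z)\ge\sqrt E$. Near an end of $R$ the local time grows linearly, which accounts for $\ln(2N/E)$.

Section \ref{sec:walks} defines the typical walks, and Section \ref{sec:desc} proves the upper bounds and Theorem \ref{thm:tests}. Section \ref{sec:lower}, which can be read independently, proves the lower bounds. There the scenery consists of isolated marks placed at all scales below the maximum of the walk. The adversary moves a mark by two sites, at a bounded expected cost for each passage of the walk, and without changing the law of the walk.

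\section{Construction of the Set \texorpdfstring{$\Ws$}{Ws}}\label{sec:walks}

In Sections \ref{sec:walks} and \ref{sec:desc} we assume that $N$ is large and $\ln^3N\le E\le N$. The notation $a\lesssim b$ means $a\le Kb$ with $K$ depending only on $p$. The letters $h$ and $u$ denote powers of $2$, including $1$. We let $U$ be the largest power of $2$ with $U\le E^{1/40}$, and we put $\kappa=1/250$. Intervals consist of integers.

\subsection{Crossings and Phases}

\begin{defn}
Let $J=[a,b]$ with $a<b$, and write $\|J\|=b-a$. A \textbf{crossing} of $J$ is a time interval $[s,t]\subset[0,N-1]$ such that $\{X_s,X_t\}=\{a,b\}$ and $a<X_r<b$ for $s<r<t$. The number of crossings is $n_J$.

A \textbf{cell} is an interval $J=[ih,(i+1)h]$ with $i\in\Z$. Its \textbf{doubles} are $J\cup(J-h)$ and $J\cup(J+h)$. One of them is a cell, the \textbf{parent} $\hat J$, and $J$ is a \textbf{child} of $\hat J$.
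\end{defn}

The crossings of $J$ alternate in direction, and a time belongs to at most two of them. If $J^*$ is a double of $J$, then each crossing of $J^*$ contains exactly one crossing of $J$, and different crossings contain different ones. In particular $n_{J^*}\le n_J$. Since no cell has $0$ in its interior, a cell is crossed if and only if it lies in $R$. The maximal cells in $R$ are called \textbf{roots}. They cover $R$, and there are at most two of each length.

Let $J$ be a cell with $n_J=n\ge1$. Let $\tau_0$ be the first time at which the walk is in $J$, and let $\tau_i$ be the end of the $i$-th crossing. The \textbf{$i$-th phase} of $J$ is $[\tau_{i-1},\tau_i]$. It starts at one endpoint of $J$, ends on first reaching the other, and contains the $i$-th crossing. Its \textbf{depth} is the largest distance of the walk from $J$ during the phase, divided by $\|J\|$.

Let $\gamma_J$ be the path of the walk during $[\tau_0,\tau_n]$, moved by the isometry of $\Z$ that takes $J$ to $[0,\|J\|]$ and $X_{\tau_0}$ to $0$. We compare it with $\gamma^{h,n}$, a simple random walk from $0$ without a time limit, stopped at the end of its $n$-th crossing of $[0,h]$. The phases of $\gamma^{h,n}$ are independent. By gambler's ruin, each has depth at least $y$ with probability $1/(1+y)$, for integers $y\ge0$. We write $\len$ for the number of steps of a path.

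\begin{lem}\label{lem:count}
For any set of paths $\mathcal A$ and any $n\ge1$,
\[
\Ex\,\#\{J:\|J\|=h,\ n_J=n,\ \gamma_J\in\mathcal A\}=2\Pr\big(\gamma^{h,n}\in\mathcal A,\ \len(\gamma^{h,n})<N\big),
\]
where $J$ ranges over cells. In particular,
\begin{equation}\label{eq:count}
\Ex\,\#\{J:\|J\|=h,\ n_J=n\}\le2\min\big(1,N/(nh)^2\big).
\end{equation}
\end{lem}

\begin{proof}
Continue the walk for all time. Let $S_i$ be the sum of the first $i$ terms of an i.i.d.\ sequence distributed as the hitting time of $h$, independent of $\gamma=\gamma^{h,n}$. Take $J=[ih,(i+1)h]$ with $i\ge0$. By the strong Markov property, the triple formed by $\tau_0$, the path during $[\tau_0,\tau_n]$, and $\tau_{n+1}-\tau_n$ has the law of $(S_i,\gamma,S_{i+1}-S_i)$. Also $n_J=n$ if and only if $\tau_n\le N-1<\tau_{n+1}$. So $J$ is counted with probability
\[
\Pr\big(\gamma\in\mathcal A,\ S_i\le N-1-\len(\gamma)<S_{i+1}\big).
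\]
Sum over $i\ge0$, and treat the negative cells by symmetry. Finally, $\len(\gamma)$ is distributed as the hitting time of $nh$, so \eqref{eq:count} follows from Kolmogorov's maximal inequality.
\end{proof}

\subsection{Cells with an Atypical Pattern of Crossings}

A cell is \textbf{heavy} if $n_J\ge U^3$, and \textbf{light} if $1\le n_J<U^3$. Let $J$ be heavy, let $n=n_J$, and let $J^*$ be a double of $J$. Let $A\subset[1,n]$ be the set of indices of those crossings of $J$ that lie in a crossing of $J^*$, so that $|A|=n_{J^*}$. For an interval $B\subset[1,n]$ put
\[
\disc(B)=2|A\cap B|-|B|.
\]
Let $\mathcal P_u$ be the partition of $[1,n]$ into consecutive intervals of $u$ indices, of which the last may be shorter.

\begin{crit}\label{crit:regular}
A heavy cell $J$ is \textbf{regular} if for both of its doubles and all $u\le U$:
\begin{enumerate}
\item $|2n_{J^*}-n|\le n^{3/4}$,
\item $\sum_{B\in\mathcal P_u}|\disc(B)|\le10nu^{-1/2}$,
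\item at most $2n/u^2$ phases of $J$ have depth greater than $u^2$.
\end{enumerate}
\end{crit}

\begin{lem}\label{lem:regular}
With probability tending to $1$ as $N\to\infty$, uniformly in $E$, all heavy cells are regular.
\end{lem}

\begin{proof}
Put $\eta_i=1$ if the $i$-th phase of $J$ has depth at least $1$, and $\eta_i=-1$ otherwise. The phases that start at the midpoint of $J^*$ are those of one parity $j\in\{0,1\}$. Let $i\in[2,n]$ have this parity. Crossings $i-1$ and $i$ both lie in crossings of $J^*$ if phase $i$ reaches the far end of $J^*$, and otherwise neither does. That is,
\[
2\cdot\one_A(i-1)-1=2\cdot\one_A(i)-1=\eta_i.
\]
These pairs of indices cover an interval $B$ except for at most two indices. Therefore
\[
|\disc(B)|\le2+2|S_{B,j}|,\qquad\text{where}\quad S_{B,j}=\sum_{i\in B,\ i>\min B,\ i\equiv j}\eta_i.
\]
Hence $J$ is regular provided that, for both $j$ and all $u\le U$, item (3) holds and
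\begin{equation}\label{eq:sufficient}
|S_{[1,n],j}|\le n^{2/3},\qquad\sum_{B\in\mathcal P_u}|S_{B,j}|\le3nu^{-1/2}.
\end{equation}
These are conditions on $\gamma_J$ alone, so we estimate their probability for $\gamma^{h,n}$, where the $\eta_i$ are independent fair signs. Note that $u\le n^{1/3}$.

We use two standard bounds \cite{McD}. A function of $n$ independent variables that changes by at most $2$ when one variable is changed exceeds its mean by $s$ with probability at most $e^{-s^2/2n}$. A binomial variable of mean at most $a$ exceeds $2a$ with probability at most $e^{-a/3}$.

The first inequality in \eqref{eq:sufficient} thus fails with probability at most $2e^{-n^{1/3}/2}$. The sum in the second has mean at most $\lceil n/u\rceil\sqrt u\le2nu^{-1/2}$, so it fails with probability at most $e^{-n/2u}$. Item (3) fails with probability at most $e^{-n/3u^2}$. By Lemma \ref{lem:count}, the expected number of heavy cells that are not regular is
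\[
\lesssim\ln N\sum_{n\ge U^3}(\ln n)\,e^{-n^{1/3}/3}\lesssim e^{-U/4}\ln N.
\]
This tends to $0$, because $U\ge\frac12(\ln N)^{3/40}$.
\end{proof}

\subsection{Blocks and the Definition of \texorpdfstring{$\Ws$}{Ws}}

\begin{defn}
A \textbf{block} is a heavy cell $I$ whose parent is not heavy. We put $\ell_I=\|I\|\,n_I$, and call $I$ \textbf{thick} if $\ell_I\ge\sqrt E$.
\end{defn}

Blocks have disjoint interiors, and all cells inside a block are heavy. The next lemma says that the local time is roughly constant on a block.

\begin{lem}\label{lem:flat}
If all heavy cells are regular, then every cell $J$ inside a block $I$ satisfies $\ell_I/2\le\|J\|\,n_J\le2\ell_I$.
\end{lem}

\begin{proof}
By Condition \ref{crit:regular} (1), the ratio $\|\hat J\|n_{\hat J}/(\|J\|n_J)$ differs from $1$ by at most $n_J^{-1/4}$. In particular $n_J\ge\frac32n_{\hat J}$. Along a descending chain of cells in $I$, these deviations therefore have sum $\lesssim U^{-3/4}$, which is small.
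\end{proof}

\begin{defn}\label{defn:Ws}
Let $K_0$ be a large constant depending on $p$, and let $Q$ range over the cells of length $1$. The set $\Ws$ consists of the walks for which all heavy cells are regular and:
\begin{enumerate}
\item the number of cells that are light or are blocks is at most $K_0U^3\ln N$,
\item $\#\{Q:1\le n_Q\le2\sqrt E\}\le K_0\sqrt E$,
\item $\sum_{Q:\,n_Q\ge\sqrt E/2}1/n_Q\le K_0\ln(2N/E)$,
\item $\sum_{Q:\,n_Q\ge\sqrt E/2}(\sqrt E/n_Q)^{1+\kappa}\le K_0\sqrt E$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:Ws}
If $K_0$ is large enough, then $\Pr(\Ws)>1-p/2$. For $\omega\in\Ws$, the number of sites of $R$ outside the thick blocks is $\lesssim\sqrt E$, and
\begin{gather}
\#\{\text{blocks}\}\cdot U^2\ln^2E\lesssim\sqrt E,\label{eq:overhead}\\
\sum_{I\text{ thick}}\frac1{n_I}\lesssim\ln\frac{2N}E,\qquad
\sum_{I\text{ thick}}\|I\|\Big(\frac{\sqrt E}{\ell_I}\Big)^{1+\kappa}\lesssim\sqrt E.\label{eq:sums}
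\end{gather}
\end{prop}

\begin{proof}
Every block is a root or a child of a light cell. By \eqref{eq:count}, each of the four quantities in Definition \ref{defn:Ws} has expectation at most an absolute constant times its stated bound with $K_0=1$. For (3), the expectation is at most $\sum_{n\ge\sqrt E/2}(2/n)\min(1,N/n^2)$. Markov's inequality and Lemma \ref{lem:regular} give the first claim.

A site of $R$ outside the thick blocks lies in a cell $Q$ that is light or belongs to a block that is not thick. In both cases $1\le n_Q\le2\sqrt E$, so (2) applies. Next, \eqref{eq:overhead} follows from (1), since $U^5\ln N\le E^{1/8+1/3}$. Finally, a thick block $I$ consists of $\|I\|$ cells $Q$ with $\sqrt E/2\le n_Q\le2\ell_I$, and $1/n_I=\|I\|/\ell_I$. So (3) and (4) give \eqref{eq:sums}.
\end{proof}

\section{The Set of Descriptions}\label{sec:desc}

\subsection{Aligning Two Records}

\begin{defn}
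An \textbf{alignment} is a pair $(\nu,D)$. Here $\nu$ is an integer-valued measure on $[0,N-1]$ of total mass at most $6E$, and $D:[0,N-1]\to[-6E,6E]$ satisfies $|D_t-D_s|\le\nu([s,t])$ for $s\le t$. It \textbf{aligns $(\omega,\sigma)$ with $\tilde\sigma$} if $\sigma(X_t)=\tilde\sigma(X_t+D_t)$ whenever $\nu(t)=0$.
\end{defn}

\begin{lem}\label{lem:align}
If one word can be obtained from each of $x(\omega,\sigma)$ and $x(\tilde\omega,\tilde\sigma)$ by at most $E$ substitutions, insertions and deletions, then some alignment aligns $(\omega,\sigma)$ with $\tilde\sigma$.
\end{lem}

\begin{proof}
The two records have a common subsequence of length at least $N-2E$. This matches their times in an order-preserving way, apart from sets $F$ and $\tilde F$ of at most $2E$ times each. Let $f(t)$ be the partner of the last matched time in $[0,t]$, or $0$ if there is none. Put $D_{-1}=0$ and
\[
D_t=\sum_{s\in\tilde F,\ s<f(t)}\tilde\omega(s)-\sum_{s\in F,\ s<t}\omega(s).
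\]
Matched steps are equal. Hence $X_t+D_t=\tilde X_{f(t)}$ for $t\notin F$, and so $\sigma(X_t)=\tilde\sigma(X_t+D_t)$. Since $f$ is nondecreasing, $\sum_{t\ge0}|D_t-D_{t-1}|\le4E$. Take $\nu(t)=|D_t-D_{t-1}|+\one_F(t)$.
\end{proof}

This reduces the upper bounds to a coding problem. Given $x'$ with a nonempty list, fix one pair $(\tilde\omega,\tilde\sigma)$ that contributes to it. Every other contributing pair $(\omega,\sigma)$ is aligned with $\tilde\sigma$. We will write a binary string from which $\sigma|_{R(\omega)}$ can be decoded by someone who knows $\tilde\sigma$. If the string always has length at most $k$, then the list has fewer than $2^{k+1}$ members. Integers $d$ are written in a prefix-free code of length $\lesssim\ln(2+|d|)$, so all of our strings can be parsed from left to right.

Now fix $\omega\in\Ws$ and an alignment. A crossing $c$ is \textbf{clean} if $\nu(c)=0$, and \textbf{dirty} otherwise. Let $D(c)$ be the value of $D$ at the first time of $c$. If $(\omega,\sigma)$ is aligned with $\tilde\sigma$ and $c$ is a clean crossing of $J$, then
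\begin{equation}\label{eq:copy}
\sigma(z)=\tilde\sigma(z+D(c))\qquad\text{for all }z\in J.
\end{equation}
For a set of sites $S$ put $\mu(S)=\nu(\{t:X_t\in S\})$. A site lies in at most two blocks, so $\sum_I\mu(I)\le12E$. Let $J^{[y]}$ be the set of sites within distance $y\|J\|$ of $J$. We measure the errors near a heavy cell $J$ by
\[
g_J=\frac1{n_J}\sum_{u\le U}u^{-5/2}\mu\big(J^{[u^2]}\big).
\]

\subsection{Coupling the Crossings of a Cell and of Its Double}

\begin{lem}\label{lem:link}
Let $J$ be a regular cell and $J^*$ a double of $J$. There is a coupling of a uniform crossing $c$ of $J$ and a uniform crossing $c^*$ of $J^*$ such that, for every alignment, the variable $Z=|D(c)-D(c^*)|$ and the crossings satisfy:
\begin{enumerate}
\item $\Ex\,\nu(c)+\Ex\,\nu(c^*)\le8\mu(J^*)/n_J\le8g_J$,
\item $\Pr(Z>z)\lesssim(1+g_J)z^{-1/80}$ for $z>0$,
\item $\Ex[\one_F\ln(2+Z)]\lesssim\Pr(F)^{2/3}(1+g_J)^{1/3}$ for every event $F$.
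\end{enumerate}
\end{lem}

\begin{proof}
Write $n=n_J$. Item (1) holds for any coupling, because a time lies in at most two crossings of an interval, $n_{J^*}\ge n/3$, and $J^*\subset J^{[1]}$.

Let $P$ be the uniform measure on $[1,n]$, and $P^*$ the uniform measure on $A$. Match as much of their mass as possible within the parts of $\mathcal P_1$. Then match as much of the remaining mass as possible within the parts of $\mathcal P_2$, then of $\mathcal P_4$, and so on. After stage $u$, the mass matched inside $B\in\mathcal P_u$ is $\min(P(B),P^*(B))$. We obtain a coupling $(i,i^*)$. Let $c$ be the $i$-th crossing of $J$, and let $c^*$ be the crossing of $J^*$ that contains the $i^*$-th crossing of $J$.

Fix $u\le U$, let $B_0\in\mathcal P_u$ be the part containing $i$, and let $T$ be the union of the phases with index in $B_0$. We exclude four events.

First, $i^*\notin B_0$. Nonnegative vectors $v,w$ with positive sums $V,W$ satisfy $\|v/V-w/W\|_1\le2\|v-w\|_1/V$. Applying this to $(|B|)_B$ and $(2|A\cap B|)_B$ gives
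\[
\Pr(i^*\notin B_0)=\frac12\sum_{B\in\mathcal P_u}|P(B)-P^*(B)|\le\frac1n\sum_{B\in\mathcal P_u}|\disc(B)|\le10u^{-1/2}.
\]

Second, some phase with index in $B_0$ has depth greater than $u^2$. At most $2n/u^2$ parts have this property, and each has probability at most $u/n$. The total is at most $2/u$.

Third, the second event does not occur but $\nu(T)>u^4$. Then the walk stays in $J^{[u^2]}$ during $T$. At most $2\mu(J^{[u^2]})/u^4\le2ng_Ju^{-3/2}$ parts have this property, so the probability is at most $2g_Ju^{-1/2}$.

Fourth, $\nu(c^*)>u^4$. By (1), this has probability at most $8g_Ju^{-4}$.

Outside these events, the starting time of the $i^*$-th crossing of $J$ lies in both $T$ and $c^*$, and so $Z\le\nu(T)+\nu(c^*)\le2u^4$. Thus
\[
\Pr(Z>2u^4)\lesssim(1+g_J)u^{-1/2}.
\]
Item (2) is trivial for $z<2$, and also for $z>12E$, since $Z\le12E$. For other $z$, take the largest $u\le U$ with $2u^4\le z$. Then $u\gtrsim\min(z^{1/4},E^{1/40})\gtrsim z^{1/40}$, which proves (2). Integrating (2) gives $\Ex\ln^3(2+Z)\lesssim1+g_J$, and (3) follows from H\"older's inequality.
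\end{proof}

We call such a pair $(J,J^*)$ a \textbf{link}. When a family of links forms a tree, we can choose a uniform crossing $c_J$ for every vertex $J$ so that each link has the coupling of Lemma \ref{lem:link}. Indeed, start at one vertex and follow the conditional laws along the edges. We write $d_J=D(c_J)$. Unless stated otherwise, expectations in the rest of this section refer to this random choice.

\subsection{The Description of a Cell}

Suppose that crossings have been chosen for a heavy cell $J$ and for all cells inside it.

\begin{defn}
The \textbf{description} of $J$ is defined recursively. It begins with a bit that tells whether $c_J$ is clean, and if so it ends there. If $c_J$ is dirty and $\|J\|=1$, it continues with the two colors of $J$. If $c_J$ is dirty and $\|J\|>1$, it continues, for each child $J'$, with the integer $d_{J'}-d_J$ and the description of $J'$.
\end{defn}

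By \eqref{eq:copy}, the description of $J$ together with $d_J$ and $\tilde\sigma$ determines $\sigma|_J$.

Let $I$ be a thick block. For $h\le\|I\|$ put
\[
m_h=\|I\|/h,\qquad y_h=h\mu(I)/\ell_I.
\]
Call a cell $J\subset I$ \textbf{inner} if $J^{[U^2]}$ contains no endpoint of $I$. At most $2U^2+2$ cells of each length in $I$ are not inner. A site lies in $J^{[u^2]}$ for at most $2u^2+2$ cells $J$ of length $h$, so Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:sumg}
\sum_{J\subset I\text{ inner},\ \|J\|=h}g_J\lesssim y_h.
\end{equation}

\begin{lem}\label{lem:length}
Let $h_0\le\|I\|$ be a power of $2$. Suppose that the crossings are uniform, and that $(J,\hat J)$ is coupled as a link for every cell $J\subset I$ with $\|J\|<h_0$. Then the descriptions of all cells of length $h_0$ in $I$, without their first bits, have expected total length
\[
\lesssim\sum_{h<h_0}\min\big(m_h^{1/3}y_h^{2/3},\,m_h^{2/3}y_h^{1/3}\big)+\frac{\mu(I)}{\sqrt E}\ln|C|+U^2\ln^2E.
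\]
\end{lem}

\begin{proof}
A cell $Q\subset I$ of length $1$ has a dirty crossing with probability at most $2\mu(Q)/n_Q\le4\mu(Q)/\sqrt E$. This accounts for the colors. The remaining length is
\[
\lesssim\sum_{J\subset I,\ \|J\|<h_0}\one\{c_{\hat J}\text{ is dirty}\}\ln(2+|d_J-d_{\hat J}|).
\]
By Lemma \ref{lem:link} (1) and (3), the term of $J$ has expectation
\[
\lesssim\min(1,g_J)^{2/3}(1+g_J)^{1/3}\lesssim\min\big(g_J^{2/3},g_J^{1/3}\big).
\]
Summing over the inner cells of length $h$, by H\"older's inequality and \eqref{eq:sumg}, gives the minimum in the statement.

For a cell of length $h$ that is not inner, use $|d_J-d_{\hat J}|\le12E$ and the first inequality in Lemma \ref{lem:link} (1). The expectation is then $\lesssim\min(1,Eh/\ell_I)\ln E$. Since $h\le\ell_I$, we have $\sum_h\min(1,Eh/\ell_I)\lesssim\ln E$, which gives the last term.
\end{proof}

Our strings begin with a \textbf{header}. It contains the endpoints of $R$, which determine the roots. For each root, and recursively for each child of a light cell, it then tells whether the cell is light, a thick block, or another block. Finally it lists the colors of the sites of $R$ outside the thick blocks. By Definition \ref{defn:Ws} (1) and Proposition \ref{prop:Ws}, the header has length $\lesssim\sqrt E\ln|C|$.

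\subsection{Proof of Theorem \ref{thm:main} (1)}

In each thick block $I$, choose crossings using the tree of all links $(J,\hat J)$ with $J\subsetneq I$. After the header, write $d_I$ and the description of $I$ for each thick block. This string determines $\sigma|_R$.

Apply Lemma \ref{lem:length} with $h_0=\|I\|$. The product $m_hy_h=\mu(I)/n_I$ does not depend on $h$. Call it $s^2$. If $s>0$, then
\[
\sum_h\min\big(m_h^{1/3}y_h^{2/3},m_h^{2/3}y_h^{1/3}\big)=s\sum_h\min\big((y_h/s)^{1/3},(s/y_h)^{1/3}\big)\lesssim s,
\]
because $y_h$ runs through a geometric progression. If $s=0$, the sum vanishes. By \eqref{eq:overhead}, the expected length of the whole string is therefore
\[
\lesssim\sqrt E\ln|C|+\sum_{I\text{ thick}}\sqrt{\frac{\mu(I)}{n_I}}
\le\sqrt E\ln|C|+\Big(12E\sum_{I\text{ thick}}\frac1{n_I}\Big)^{1/2}\lesssim\Psi,
\]
where we used the Cauchy--Schwarz inequality and \eqref{eq:sums}. Some choice of the crossings gives a string no longer than this expectation. Together with Lemma \ref{lem:align} and Proposition \ref{prop:Ws}, this proves the claim.\qed

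\subsection{Proof of Theorem \ref{thm:iid} (1)}

Here the constants may also depend on $C$ and $\mathbf q$. The gain is that two clean crossings of a cell cannot have slightly different shifts unless the scenery is periodic there.

\subsubsection{The set $\G$}
For a thick block $I$ put $H=H_I=\ell_I/\sqrt E\ge1$. Let $h$ be the largest power of $2$ with $h\le\min(\|I\|,H^{1-\kappa})$. Write $m=m_h$ and $y=y_h$, and let $J_1,\dots,J_m$ be the cells of length $h$ in $I$, from left to right. If $m\ge2$, then $h>H^{1-\kappa}/2$. Since $(1-\kappa)/80\ge3\kappa$, it follows that
\begin{equation}\label{eq:hH}
h^{-1/80}\lesssim H^{-3\kappa}\qquad\text{if }m\ge2.
\end{equation}
In every case $m\le1+2\|I\|H^{\kappa-1}$ and $y\le H^{-\kappa}\mu(I)/\sqrt E$. So Proposition \ref{prop:Ws} gives
\begin{equation}\label{eq:budget}
\sum_{I\text{ thick}}mH^{-2\kappa}\lesssim\sqrt E,\qquad\sum_{I\text{ thick}}yH^{\kappa}\lesssim\sqrt E.
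\end{equation}

Call $J_i$ \textbf{periodic} if there is $1\le k\le h/2$ such that $\sigma(z)=\sigma(z+k)$ whenever $z,z+k\in J_i$. Let $\rho<1$ be the largest atom of $\mathbf q$. The probability over $\sigma$ that $J_i$ is periodic is at most $(h/2)\rho^{h/2}\lesssim h^{-1/80}$. Let $P_I$ be the number of periodic $J_i$ if $m\ge2$, and put $P_I=0$ if $m=1$.

The cells $J_i$ depend only on $\omega$. Hence, by \eqref{eq:hH} and \eqref{eq:budget}, the mean of $\sum_IP_IH_I^\kappa$ over $\sigma$ is $\lesssim\sqrt E$. Let $\G$ be the set of pairs with $\omega\in\Ws$ and
\begin{equation}\label{eq:G}
\sum_{I\text{ thick}}P_IH_I^\kappa\le K_1\sqrt E.
\end{equation}
For a large constant $K_1$ we have $\Pr(\G)>1-p$.

\subsubsection{The string}
Let $(\omega,\sigma)\in\G$ be aligned with $\tilde\sigma$. In a thick block $I$, use the \textbf{horizontal} links along the path
\begin{equation}\label{eq:chain}
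J_1,\quad J_1\cup J_2,\quad J_2,\quad J_2\cup J_3,\quad\dots,\quad J_m,
\end{equation}
together with the links $(J,\hat J)$ for $\|J\|<h$. These form a tree. A horizontal link $(J,J^*)$ is \textbf{broken} if $c_J$ or $c_{J^*}$ is dirty, or if $d_J\ne d_{J^*}$. It is inner if $J$ is inner.

After the header we write, for each thick block, the numbers $\log_2h$ and $d_{J_1}$, the set of broken links, and the difference $d_J-d_{J^*}$ for each broken link. Then we write the descriptions of $J_1$ and of every other $J_i$ that belongs to a broken link. These data determine all $d_{J_i}$, and the remaining $J_i$ have clean crossings. So the string determines $\sigma|_R$.

\subsubsection{Its length}
Suppose that both crossings of a horizontal link $(J,J^*)$ are clean and that $k=|d_J-d_{J^*}|\in[1,h/2]$. By \eqref{eq:copy}, $\tilde\sigma(z+d_J)=\sigma(z)=\tilde\sigma(z+d_{J^*})$ for $z\in J$. It follows that $\sigma|_J$ has period $k$. So by Lemma \ref{lem:link} and \eqref{eq:hH}, the link is broken with probability
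\[
\lesssim g_J+H^{-3\kappa}+\one\{J\text{ is periodic}\}.
\]
By \eqref{eq:sumg}, the expected number $\beta$ of broken inner links satisfies
\[
\beta\lesssim y+mH^{-3\kappa}+P_I.
\]

A set of $b$ out of at most $2m$ links can be written with $\lesssim1+b^{2/3}m^{1/3}$ bits, since $\ln\binom{2m}b\le b\ln(2em/b)$. By concavity, the set of broken inner links costs $\lesssim1+\beta^{2/3}m^{1/3}$ bits on average. Their differences cost $\lesssim\beta^{2/3}(m+y)^{1/3}$, by Lemma \ref{lem:link} (3), H\"older's inequality and \eqref{eq:sumg}. This also pays for the first bits of the corresponding descriptions. The links that are not inner, together with $\log_2h$ and $d_{J_1}$, cost $\lesssim U^2\ln E$.

By Lemma \ref{lem:length} with $h_0=h$, the rest of the descriptions costs
\[
\lesssim m^{1/3}y^{2/3}+\mu(I)/\sqrt E+U^2\ln^2E.
\]
Now apply the inequality $a^{2/3}b^{1/3}\le aH^\kappa+bH^{-2\kappa}$ to $(a,b)=(\beta,m+y)$ and to $(a,b)=(y,m)$. The expected length written for $I$ is
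\[
\lesssim mH^{-2\kappa}+yH^\kappa+P_IH^\kappa+\mu(I)/\sqrt E+U^2\ln^2E.
\]
By \eqref{eq:budget}, \eqref{eq:G} and \eqref{eq:overhead}, the sum over the thick blocks is $\lesssim\sqrt E$. We conclude as in the previous proof.\qed

\subsection{Proof of Theorem \ref{thm:tests}}

Use Section \ref{sec:walks} with $E=N$. The parameter $L$ will be a power of $2$. Let $\W$ consist of the walks in $\Ws$ for which
\[
\sqrt N/K_2\le|R|\le K_2\sqrt N,\qquad\#\{J:\|J\|=L,\ 1\le n_J\le\sqrt{\delta N}\}\le K_2\sqrt{\delta N},
\]
where $J$ ranges over cells. By \eqref{eq:count} and the usual bounds on the range of the walk, $\Pr(\W)>1-p$ for a constant $K_2$ that depends only on $p$.

Let $\omega\in\W$. In each block of length at least $L$, choose crossings along the path \eqref{eq:chain} of cells of length $L$. List all heavy cells of length $L$ from left to right. Let $t_i$ be the starting time of the crossing chosen for the $i$-th cell, and put $\Delta_i=X_{t_i}-X'_{t_i}$. Then $|\Delta_i|<2\delta N$ and $|\Delta_i-\Delta_{i-1}|\le2|t_i-t_{i-1}|$.

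Let $\lambda$ consist of the pairs $(t_i,\Delta_i)$ for which $x'$ agrees with $x(\omega,\sigma)$ throughout the chosen crossing. During such a crossing $X'_t+\Delta_i=X_t$, so the crossing is exactly $[t_i,t_i^+]$. Thus $x'$ passes $\lambda$, and the test reconstructs the corresponding cells.

We encode $\lambda$ by the number of cells, the successive differences of $t_i$ and of $\Delta_i$, and one bit for each $i$ that tells whether the pair is kept. To bound the length, apply Lemma \ref{lem:link} to the alignment $\nu\equiv1$, $D_t=t$. By Lemma \ref{lem:flat}, a site in the interior of a block $I$ is visited at most $4\ell_I$ times. Hence $g_J\lesssim L^2$ for inner cells of length $L$, and each inner link has $\Ex\ln(2+Z)\lesssim L^{2/3}$. There are $\lesssim U^5\ln N$ other links and passages between blocks, and each costs $\lesssim\ln N$. So for $N$ large in terms of $L$, the expected length is at most $K_3\sqrt NL^{-1/3}$, where $K_3$ depends only on $p$.

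A cell $J$ is discarded with probability at most $2/n_J$ times the number of errors made while the walk is in $J$. Separating the cells with $n_J\le\sqrt{\delta N}$, we see that the expected number of discarded cells is at most $(K_2+4)\sqrt{\delta N}$. By Markov's inequality, some choice of crossings makes both the length and this number at most three times their bounds.

Let $\Lambda$ be the set of all tests encoded by strings of length at most $3K_3\sqrt NL^{-1/3}$. It does not depend on $\omega$, $\sigma$ or $x'$. A site of $R$ that $\lambda$ misses lies within distance $L$ of an end of $R$, or in a light or discarded cell of length $L$. The number of such sites is
\[
\lesssim L\big(U^3\ln N+\sqrt{\delta N}\big).
\]
Choose $L$ so that $\ln|\Lambda|<\epsilon(1-\epsilon)\sqrt N/K_2$ for large $N$. Then choose $\delta<\frac12$ and $N_0$ so that at most $\epsilon\sqrt N/K_2$ sites are missed. All three conclusions follow.\qed

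\section{The Strategy of the Adversary}\label{sec:lower}

In this section $M=\max R(\omega)$, and all paths have steps $\pm1$. The weight of a finite path is $\wt(\gamma)=2^{-\len(\gamma)}$, and the weight of a set of paths is the sum of their weights. By the reflection principle, for every $y\ge0$,
\begin{equation}\label{eq:max}
\Pr\Big(\max_{s\le t}X_s=y\Big)=\Pr(X_t\in\{y,y+1\})\le(t+1)^{-1/2}.
\end{equation}

\subsection{The Walk near Its Maximum}

\begin{lem}\label{lem:top}
Let $\gamma=(\gamma_0,\dots,\gamma_l)$, $l\ge0$, be a path in $[-g,0]$ with $\gamma_s<0$ for $0<s<l$. The expected number of times $t<N-l$ such that $X_{t+s}=M+\gamma_s$ for all $0\le s\le l$ is at most $2\pi(g+1)\wt(\gamma)$.
\end{lem}

\begin{proof}
Put $V_1=\max_{s\le t}X_s-X_t$ and $V_2=\max_{t+l\le s<N}X_s-X_{t+l}$. These variables and the $l$ steps after time $t$ are independent. They are distributed as the maxima of walks of $t$ and $N-1-t-l$ steps. If $t$ is counted, then these $l$ steps follow $\gamma$, and $V_1\le-\gamma_0$ and $V_2\le-\gamma_l$, with equality in at least one of the two. By \eqref{eq:max}, the probability is at most
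\[
\frac{2(g+1)\wt(\gamma)}{\sqrt{(t+1)(N-t-l)}}.
\]
Sum over $t$, using $\sum_{0<i<k}(i(k-i))^{-1/2}\le\pi$.
\end{proof}

\subsection{Moving a Mark}

Let $\Gamma_w$ be the set of paths from $0$ to $w$ that stay strictly between $0$ and $w$ at all other times. By gambler's ruin, $\wt(\Gamma_w)=1/(2w)$.

\begin{lem}\label{lem:flip}
For $w\ge7$ there are a set $\Gamma'\subset\Gamma_w$ with $\wt(\Gamma')\ge(1-4/w)/(2w)$ and an injection $\psi:\Gamma'\to\Gamma_{w+2}$ that preserves the number of steps and changes exactly one step.
\end{lem}

\begin{proof}
Let $v=\lceil w/2\rceil$, and let $\Gamma'$ consist of the paths that visit $v-1$ after their first visit to $v$. The other paths in $\Gamma_w$ have weight $\frac1{2v}\cdot\frac1{w-v+1}\le2/w^2$.

For $\alpha\in\Gamma'$, let $k$ be the minimum of $\alpha$ after its first visit to $v$. Let $t$ be the first time after that visit at which $\alpha_t=k$. Change the step that ends at time $t$ from $-1$ to $+1$. This raises the path by $2$ from time $t$ on, and gives a path $\psi(\alpha)\in\Gamma_{w+2}$ with the same first visit to $v$. From that visit on, the minimum of $\psi(\alpha)$ is $k+1$, and it is last attained at time $t-1$. So $\alpha$ can be recovered from $\psi(\alpha)$.
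\end{proof}

An \textbf{excursion} in $[-r,r]$ is a path with at least two steps that starts and ends in $\{-r,r\}$ and otherwise stays in $(-r,r)$. Let $T_-(\gamma)$ and $T_+(\gamma)$ be the sets of times at which it visits $-1$ and $+1$.

\begin{lem}\label{lem:perm}
For $r\ge8$ there is a permutation $\phi_r$ of the excursions in $[-r,r]$ that preserves the endpoints and the number of steps, and satisfies
\[
\sum_\gamma\wt(\gamma)\cost(\gamma)\le\frac{20}{r-1}.
\]
Here $\cost(\gamma)$ is the number of steps in which $\gamma$ and $\phi_r(\gamma)$ differ, plus $|T_-(\gamma)\,\triangle\,T_+(\phi_r(\gamma))|$.
\end{lem}

\begin{proof}
Put $w=r-1$. Cut an excursion that visits $-1$ at its first and last visits there, so that $\gamma=\alpha\beta\alpha'$. Up to an isometry of $\Z$, the path $\alpha$ lies in $\Gamma_w$ if it starts at $-r$, and in $\Gamma_{w+2}$ if it starts at $r$. The same holds for the time reversal of $\alpha'$. The middle part $\beta$ is a concatenation of returns to $-1$. The total weight of the possible outer parts on each side is $q=\frac1{2w}+\frac1{2(w+2)}$, and that of a single return is $1-q$. Therefore
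\begin{equation}\label{eq:one}
\sum_\gamma\wt(\gamma)|T_-(\gamma)|=q^2\sum_{k\ge0}(k+1)(1-q)^k=1.
\end{equation}
By symmetry, the same holds for $T_+$.

Let $\mathcal D$ be the set of excursions for which $\beta$ avoids $r-2$, and each of $\alpha$ and the reversal of $\alpha'$ lies in $\Gamma'$ or in $\psi(\Gamma')$, according to its type. For $\gamma\in\mathcal D$, apply $\psi$ or $\psi^{-1}$ to the two outer parts, and raise $\beta$ by $2$. The result $\phi(\gamma)$ is an excursion with the same endpoints and the same number of steps. It differs from $\gamma$ in two steps, and $T_+(\phi(\gamma))=T_-(\gamma)$. Cutting $\phi(\gamma)$ at its first and last visits to $+1$ recovers the three parts, so $\phi$ is injective.

Write $\chi=\wt(\Gamma')=\wt(\psi(\Gamma'))$. The returns to $-1$ that avoid $-r$ and $r-2$ have weight $1-1/w$. Hence
\[
\wt(\mathcal D)=(2\chi)^2w\le\frac1w,\qquad\sum_{\gamma\in\mathcal D}\wt(\gamma)|T_-(\gamma)|=(2\chi)^2w^2\ge1-\frac8w.
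\]
Comparing with \eqref{eq:one}, we get
\begin{equation}\label{eq:left}
\sum_{\gamma\notin\mathcal D}\wt(\gamma)|T_-(\gamma)|\le\frac8w,\qquad\sum_{\gamma\notin\phi(\mathcal D)}\wt(\gamma)|T_+(\gamma)|\le\frac8w.
\end{equation}

There are finitely many excursions with a given number of steps. So $\phi$ splits the excursions into cycles and chains $\gamma^0\mapsto\dots\mapsto\gamma^k$, where $k\ge0$, $\gamma^0\notin\phi(\mathcal D)$ and $\gamma^k\notin\mathcal D$. Extend $\phi$ to a permutation $\phi_r$ by sending $\gamma^k$ to $\gamma^0$. By the triangle inequality,
\[
\cost(\gamma^k)\le2k+|T_-(\gamma^k)|+|T_+(\gamma^0)|.
\]
All members of a chain have the same weight. So the total weighted cost is at most $2\wt(\mathcal D)+2\wt(\mathcal D)+16/w\le20/w$, by \eqref{eq:left}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid} (2)}\label{sub:erase}

Put $a=p/16$ and $b=p/1000$, and let $G$ be the set of walks with $M\ge a\sqrt N$ and $M-X_{N-1}\ge a\sqrt N$. By time reversal, $M-X_{N-1}$ has the law of $M$. So \eqref{eq:max} gives $\Pr(G)\ge1-p/4$ for large $N$.

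Let $s=\lfloor b\sqrt E\rfloor$. By Lemma \ref{lem:top} with $l=0$, the expected time spent in the $s$ sites $M-s+1,\dots,M$ is at most $2\pi s^2\le pE/4$. So with probability at least $p/2$, we have $(\omega,\sigma)\in\G$, $\omega\in G$, and this time is at most $E$.

By Fubini's theorem, there are such a walk $\omega$ and a coloring of the other sites for which the colorings of these $s$ sites that give a pair in $\G$ have probability at least $p/2$. If $\rho$ is the largest atom of $\mathbf q$, there are at least $(p/2)\rho^{-s}$ such colorings. The $s$ sites are all visited, and any two of the resulting records differ in at most $E$ entries. Taking one of these records as $x'$ gives
\begin{equation}\label{eq:erase}
|\Lsub_E(x',\G)|\ge(p/2)\rho^{-s}.
\end{equation}
This proves the claim.\qed

\subsection{Proof of Theorem \ref{thm:main} (2)}

Apply \eqref{eq:erase} to $\W\times C^{\Z}$ with the uniform law $\mathbf q$. This gives a list of size at least $(p/2)|C|^s$. It remains to find a list whose logarithm is at least a constant times $\sqrt{E\ln(2N/E)}$, since the larger of the two lists then proves the theorem. We use two colors, $0$ and $1$, and keep $a$, $b$ and $G$ from Subsection \ref{sub:erase}.

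Put
\[
k=\Big\lceil\tfrac12\log_2(2N/E)\Big\rceil,\qquad n=\big\lfloor b\sqrt{E/k}\big\rfloor.
\]
For large $N$ we have $n\ge\frac b2\sqrt{E/k}\ge1$. The \textbf{zones} are the $nk$ intervals
\[
[M-2r(i+1),\,M-2ri],\qquad r\in\{2^3,2^4,\dots,2^{k+2}\},\quad n\le i<2n.
\]
They have disjoint interiors, and a zone of half-length $r$ lies in $[M-4rn,M-1]$. Since $2^k\le3\sqrt{N/E}$, we have $4rn\le48b\sqrt N<a\sqrt N$. So for $\omega\in G$ all zones lie in $R(\omega)$, and the walk starts and ends below them. Every visit to the interior of a zone is thus part of a complete excursion in that zone.

Let $\xi$ assign $0$ or $1$ to each zone. The scenery $\sigma_{\xi,M}$ has one site of color $1$ in each zone, and color $0$ everywhere else. This site is immediately to the left of the center if $\xi$ assigns $0$ to the zone, and immediately to the right otherwise.

For $\omega\in G$, define $\Phi_\xi(\omega)$ by applying the appropriate $\phi_r$ to every excursion in every zone to which $\xi$ assigns $1$. This preserves $M$, $X_{N-1}$, and the times and endpoints of all these excursions. So $\Phi_\xi$ is a permutation of $G$.

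Let $Y(\omega)$ be the sum of the costs of all excursions of $\omega$ in all zones. For every $\xi$, the records
\[
x(\omega,\sigma_{0,M})\qquad\text{and}\qquad x(\Phi_\xi(\omega),\sigma_{\xi,M})
\]
differ in at most $Y(\omega)$ entries. By Lemmas \ref{lem:top} and \ref{lem:perm}, a zone of half-length $r$ contributes at most
\[
2\pi(4rn+1)\cdot\frac{20}{r-1}\le200\pi n
\]
to $\Ex\,Y$. Hence $\Ex\,Y\le200\pi n^2k\le200\pi b^2E\le pE/4$, and $\Pr(Y>E)\le p/4$.

Since $\Phi_\xi$ permutes $G$ and $\Pr(\W\cap G)\ge3p/4$, for every $\xi$ we have
\[
\Pr\big(\omega\in G,\ Y(\omega)\le E,\ \Phi_\xi(\omega)\in\W\big)\ge p/2.
\]
Averaging over $\xi$, we find $\omega\in G$ with $Y(\omega)\le E$ such that $\Phi_\xi(\omega)\in\W$ for at least $(p/2)2^{nk}$ values of $\xi$. The corresponding sceneries differ on visited sites, and their restrictions all belong to $\Lsub_E(x',\W)$ for $x'=x(\omega,\sigma_{0,M})$. Since $nk\ge\frac b2\sqrt{Ek}$ and $k\ge\frac12\ln(2N/E)$, this list has the required size.\qed

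\end{document}
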